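\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}

\begin{document}
\begin{titlepage}
\begin{center}
{\LARGE\bf Resonant quartets and sharp well-posedness\vspace{3mm}\\
for fractional Schr\"odinger equations on the sphere}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{center}
{\bf ABSTRACT}\vspace{3mm}
\end{center}

The cubic Schr\"odinger equation on the two-sphere can be solved by iteration in $H^s$ for $s>1/4$, and not for $s<1/4$. The proof, due to Burq, G\'erard and Tzvetkov, uses the arithmetic of the Laplace spectrum, which is lost when $-\Delta$ is replaced by $(-\Delta)^{\alpha/2}$. We determine the threshold for every $\alpha>1$: it equals $\max\{1/4,(3-\alpha)/4\}$. This follows from a bilinear Strichartz estimate with the optimal exponent, valid for all dispersion laws with the same convexity as $n^\alpha$. Rotational symmetry shows that four spherical harmonics interact strongly only if their degrees nearly satisfy a linear relation, and the Szemer\'edi--Trotter theorem bounds the number of resonant quartets with this property. The two bounds compensate each other at every scale. In particular, the optimal $L^4$ Strichartz exponent for capillary waves on a spherical drop is $3/16$. We also treat higher odd powers, and prove that the defocusing equations are globally well-posed in the energy space throughout the energy-subcritical range.
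\vfill
\end{titlepage}

\section{Introduction}

We study nonlinear Schr\"odinger equations with fractional dispersion,
\begin{equation}
i\,\partial_t u=Au\pm|u|^{2k}u,
\label{nls}
\end{equation}
on the round unit sphere $S^2$. The number $k\ge1$ is an integer, and the plus sign is called defocusing. The operator $A$ multiplies the space $\cH_n$ of spherical harmonics of degree $n$ by a real number $\lambda_n$. Our only assumption is that there are an exponent $\alpha>1$ and a $C^2$ function $\varphi$ such that
\begin{equation}
\lambda_n=\varphi(n),\qquad \varphi''(x)\asymp x^{\alpha-2}
\label{hyp}
\end{equation}
for all large $n$ and $x$.\footnote{We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$. Constants may depend on $A$, on $k$ and on fixed exponents, including an arbitrarily small $\eps>0$, but never on frequencies. A norm without a subscript is that of $L^2(S^2)$.} The main example is $A=(-\Delta)^{\alpha/2}$. Another is $\lambda_n=\sqrt{n(n-1)(n+2)}$, with $\alpha=3/2$, which describes small capillary oscillations of a liquid drop.

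The regularity needed to solve the cubic equation is governed by space-time integrals of four linear waves. Let $U(t)=e^{-itA}$, and write $f_n=\pi_nf$ for the projection of $f$ on $\cH_n$. Then
\begin{equation}
\int_{S^2}|U(t)f\,U(t)g|^2=\sum_{a,b,c,d}e^{-it(\lambda_a+\lambda_b-\lambda_c-\lambda_d)}\int_{S^2}f_a\,g_b\,\bar f_c\,\bar g_d .
\end{equation}
Averaging over a unit time interval selects the \emph{resonant quartets}, for which
\begin{equation}
|\lambda_a+\lambda_b-\lambda_c-\lambda_d|\le1 .
\label{res}
\end{equation}
For normalized harmonics with degrees of order $N$, each spatial integral is $O(N^{1/2})$, and this size is attained. If $A=-\Delta$, the divisor bound leaves only $O(N^\eps)$ resonant pairs $(c,d)$ for a given $(a,b)$. In this way, Burq, G\'erard and Tzvetkov \cite{BGTbil} proved local well-posedness in $H^s$ for $s>1/4$, matching the instability they had found below $1/4$ \cite{BGTinst}. Optimal $L^p$ estimates for $e^{it\Delta}$ were obtained more recently by Huang and Sogge \cite{HS}, again with the help of the arithmetic of the spectrum.

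For a general dispersion law, (\ref{res}) asks for lattice points near a convex curve. The available bounds are then powers of $N$, and the preceding argument loses derivatives. The best result known to us for general $\alpha>1$ is that of Dinh \cite{Dinh}, who extended the short-time Strichartz estimates of \cite{BGTstr} to $(-\Delta)^{\alpha/2}$. On any closed surface, these estimates give local well-posedness for $s>1-1/(2k)$. This means $s>1/2$ for the cubic equation, and it reaches the energy space $H^{\alpha/2}$ when $\alpha>2-1/k$. For the liquid drop, the problem of finding Strichartz estimates and its Diophantine nature were pointed out by Shao \cite{Shao}.

Our aim is to find the optimal exponent for all dispersion laws (\ref{hyp}). Define
\begin{equation}
s_\alpha=\max\Big\{\frac14,\ \frac{3-\alpha}4\Big\},
\end{equation}
and, for $N=1,2,4,\ldots$, let $J_N$ be the set of degrees $n$ with $N\le n+1<2N$. We shall prove the following statements.
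\begin{itemize}
\item[\bf(A)] If $f$ has degrees in $J_N$ and $g$ has degrees in $J_K$, with $N\ge K$, then
\begin{equation}
\|U(t)f\,U(t)g\|_{L^2([0,1]\times S^2)}\lesssim K^{s_\alpha+\eps}\,\|f\|\,\|g\|.
\label{bil}
\end{equation}
The number $s_\alpha$ cannot be lowered. For $2\le p\le4$, the estimate
\begin{equation}
\|U(t)f\|_{L^p([0,1]\times S^2)}\lesssim\|f\|_{H^r}
\label{lp}
\end{equation}
holds if $r>(1-2/p)s_\alpha$ and fails if $r<(1-2/p)s_\alpha$.

\item[\bf(B)] The cubic equation ($k=1$) with either sign is locally well-posed in $H^s(S^2)$ for $s>s_\alpha$. The existence time depends only on the norm of the data, and the solution map is real-analytic and Lipschitz on bounded sets. For $s<s_\alpha$ and $0<t\le1$, the map $u(0)\mapsto u(t)$ has no $C^3$ extension to a neighborhood of the origin in $H^s$.

\item[\bf(C)] Let $k\ge1$, and assume that (\ref{nls}) is energy-subcritical, that is,
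\begin{equation}
\alpha>\frac{2k}{k+1}.
\label{sub}
\end{equation}
Then the defocusing equation is globally well-posed in $H^s(S^2)$ for all $s\ge\alpha/2$. In particular, smooth data give global smooth solutions.
\end{itemize}
For $A=(-\Delta)^{\alpha/2}$, the range added by (C) to that of \cite{Dinh} is $2k/(k+1)<\alpha\le2-1/k$, which is nonempty for every $k\ge2$. For the liquid drop, (A) gives the $L^4$ exponent $3/16$. We do not decide the borderline case $s=s_\alpha$.

The proof of (\ref{bil}) sorts the interactions by the angle $\delta$ at which two waves cross. At frequency $K$, the strength of such an interaction is $O(1/\delta)$, and it can only occur if $|a+b-c-d|\lesssim K\delta^2$. The resonant quartets obeying this extra constraint admit a bound proportional to $(K\delta^2)^{1/2}$, and so $\delta$ cancels. Angular decompositions appear in \cite{BGTbil}, and in \cite{HS} they are used to relate the sphere to the circle. We implement ours through representation theory, which was applied to bilinear estimates on $S^3$ by Deng, Zhang and Zhao \cite{DZZ}. Our count is a localized and thickened form of the incidence argument for convex sequences of Elekes, Nathanson and Ruzsa \cite{ENR}, and is related to the additive energy bound of Konyagin and Garaev (see \cite{Garaev}). The Szemer\'edi--Trotter theorem was brought to bear on Strichartz estimates by Herr and Kwak \cite{HK}, on the square torus.

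Section 2 describes products of spherical harmonics, and section 3 contains the counting arguments. These are combined in section 4 to prove (A). In section 5, we derive the multilinear estimates needed for $k\ge2$. Statements (B) and (C) are then deduced in section 6.

\section{Products of spherical harmonics}

We first fix some conventions. Integrating (\ref{hyp}) gives $\varphi'(x)\asymp x^{\alpha-1}$ and $\varphi(x)\asymp x^\alpha$ for large $x$. We choose a dyadic number $K_0\ge2$ such that these relations, (\ref{hyp}) and the inequality $\varphi'\ge3$ all hold on $[K_0-1,\infty)$. In this section and the next,
\begin{equation}
N\ge K\ge K_0,\qquad a,c\in J_N,\qquad b,d\in J_K .
\end{equation}

The projection $\pi_n$ has the kernel $(2n+1)P_n(x\cdot y)/4\pi$, where $P_n$ is the Legendre polynomial. Its value on the diagonal gives
\begin{equation}
\|f\|_{L^\infty}\lesssim(n+1)^{1/2}\|f\|\quad\text{for }f\in\cH_n,\qquad
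\|f\|_{L^\infty}\lesssim M\|f\|\quad\text{for $f$ with degrees in $J_M$}.
\label{sup}
\end{equation}
We shall also use two theorems of Burq, G\'erard and Tzvetkov \cite{BGTbil,BGTmulti}: if $f,g,h$ are spherical harmonics of degrees $n_0\ge n_1\ge n_2$, then
\begin{align}
\|fg\|&\lesssim(n_1+1)^{1/4}\|f\|\,\|g\|,\label{bgt2}\\
\|fgh\|&\lesssim(n_1+1)^{1/4}(n_2+1)^{1/4}\|f\|\,\|g\|\,\|h\|.\label{bgt3}
\end{align}

\subsection{Decomposition by the crossing angle}

Define $T_\ell:\cH_a\otimes\cH_b\to\cH_\ell$ by $T_\ell(f\otimes g)=\pi_\ell(fg)$. These maps commute with rotations, and the spaces $\cH_\ell$ are irreducible and pairwise inequivalent. By Schur's lemma, $T_\ell T_{\ell'}^*=0$ for $\ell\ne\ell'$, while $T_\ell T_\ell^*$ is multiplication by a number $C_{ab\ell}\ge0$. It follows that, for any set of degrees $\Lambda$,
\begin{equation}
\Big\|\sum_{\ell\in\Lambda}\pi_\ell(f_ag_b)\Big\|^2\le\max_{\ell\in\Lambda}C_{ab\ell}\ \|f_a\|^2\|g_b\|^2 .
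\label{schur}
\end{equation}
The trace $(2\ell+1)C_{ab\ell}$ of $T_\ell T_\ell^*$ is the integral over $S^2\times S^2$ of the product of the kernels of $\pi_a$, $\pi_b$ and $\pi_\ell$. Hence,
\begin{equation}
C_{ab\ell}=\frac{(2a+1)(2b+1)}{8\pi}\int_{-1}^1P_aP_bP_\ell\,dx .
\end{equation}
This integral was evaluated by Adams \cite{Adams}. It vanishes unless $h=(a+b+\ell)/2$ is an integer and $|a-b|\le\ell\le a+b$. In that case,
\begin{equation}
\int_{-1}^1P_aP_bP_\ell\,dx=\frac{2}{2h+1}\,\frac{\gamma_{h-a}\gamma_{h-b}\gamma_{h-\ell}}{\gamma_h},\qquad
\gamma_j=4^{-j}\binom{2j}{j}\asymp(j+1)^{-1/2}.
\end{equation}
Define the angle $\theta=\theta_{ab\ell}\in[0,\pi]$ by
\begin{equation}
\ell^2=a^2+b^2+2ab\cos\theta .
\label{angle}
\end{equation}
Heron's formula for the triangle with sides $a,b,\ell$ now gives
\begin{equation}
C_{ab\ell}\lesssim\frac{ab}{\sqrt{h(h-a)(h-b)(h-\ell)}}=\frac{2}{\sin\theta}.
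\label{heron}
\end{equation}

Let $\delta$ run over $1,\frac12,\frac14,\ldots,\delta_0$, where $\delta_0$ is the last of these numbers that is at least $K^{-1/2}$. We assign the label $\delta>\delta_0$ to the degrees $\ell$ with $\delta/2<\sin\theta_{ab\ell}\le\delta$, and the label $\delta_0$ to those with $\sin\theta_{ab\ell}\le\delta_0$. We also assign the label $+$ if $\cos\theta_{ab\ell}\ge0$, and $-$ otherwise. Collecting the terms $\pi_\ell(f_ag_b)$ with the same labels, we obtain
\begin{equation}
f_ag_b=\sum_{\delta,\pm}F_{ab}^{\delta,\pm},\qquad
\|F_{ab}^{\delta,\pm}\|^2\lesssim\frac1\delta\,\|f_a\|^2\|g_b\|^2 .
\label{dec}
\end{equation}
For $\delta>\delta_0$, the bound follows from (\ref{schur}) and (\ref{heron}). For $\delta=\delta_0$, it follows from (\ref{bgt2}), because $F_{ab}^{\delta_0,\pm}$ is an orthogonal projection of $f_ag_b$.

\subsection{An approximate selection rule}

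We claim that if $(a,b,c,d)$ is resonant, and $F_{ab}^{\delta,\pm}$ is not orthogonal to the function $F_{cd}^{\delta,\pm}$ with the same labels, then
\begin{equation}
|a+b-c-d|\lesssim K\delta^2 .
\label{rule}
\end{equation}
Indeed, the two functions must have a degree $\ell$ in common. Since $1-|\cos\theta|\le\sin^2\theta\le\delta^2$, equation (\ref{angle}) shows that both $(a\pm b)^2$ and $(c\pm d)^2$ are within $O(NK\delta^2)$ of $\ell^2$. Thus,
\begin{equation}
|(a\pm b)^2-(c\pm d)^2|\lesssim NK\delta^2 .
\label{squares}
\end{equation}
For the plus sign, division by $a+b+c+d\asymp N$ gives (\ref{rule}).

For the minus sign, we use the resonance condition. Put $x=(a+b)/2$ and $w=(a-b)^2/4$, and define $x',w'$ in the same way from $c,d$. Then $\lambda_a+\lambda_b=\Psi(x,w)$ and $\lambda_c+\lambda_d=\Psi(x',w')$, where
\begin{equation}
\Psi(x,w)=\varphi(x+\sqrt w)+\varphi(x-\sqrt w).
\end{equation}
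In the region where $x\asymp N$ and $x-\sqrt w\ge K_0-1$, we have
\begin{equation}
\partial_x\Psi\gtrsim N^{\alpha-1},\qquad
0\le\partial_w\Psi=\frac{\varphi'(x+\sqrt w)-\varphi'(x-\sqrt w)}{2\sqrt w}\lesssim N^{\alpha-2}.
\end{equation}
The last bound follows from (\ref{hyp}) if $\sqrt w\le x/2$, and from $\partial_w\Psi\le\varphi'(2x)/x$ otherwise. By symmetry, assume $x\ge x'$. The broken line from $(x',w')$ through $(x,w')$ to $(x,w)$ stays in this region, so (\ref{res}) implies
\begin{equation}
N^{\alpha-1}(x-x')\lesssim1+N^{\alpha-2}|w-w'| .
\end{equation}
Together with (\ref{squares}) and $K\delta^2\ge1$, this proves (\ref{rule}).

\section{Counting resonant quartets}

We introduce the notation
\begin{equation}
B_M=\max\{1,M^{1-\alpha/2}\},\qquad\text{so that}\qquad M^{2s_\alpha}=M^{1/2}B_M .
\label{Bdef}
\end{equation}
For $M\ge K_0$, one has $\varphi''\gtrsim B_M^{-2}$ on the interval spanned by $J_M$.

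Take arbitrary sets $\cA\subset J_N$ and $\cB\subset J_K$, and an integer $\kappa$ with $1\le\kappa\lesssim K$. Let $Q$ be the number of resonant quartets with $a,c\in\cA$ and $b,d\in\cB$ that satisfy $|a+b-c-d|\le\kappa$. The purpose of this section is to prove that
\begin{equation}
Q\lesssim K^\eps B_K\,\kappa^{1/2}\,|\cA|\,|\cB| .
\label{count}
\end{equation}
We begin with a single frequency range, where the main idea appears. We then record a lattice point bound, and finally combine the two ranges.

\subsection{Quartets in one frequency range}

Let $\cA\subset J_M$ with $M\ge K_0$, and let $\kappa$ be any positive integer. Put $\mu_n=\lfloor\lambda_n\rfloor$. This sequence is strictly increasing on $J_M$, since $\varphi'\ge3$. For $(z,y)\in\mathbb Z^2$, define
\begin{equation}
r_{\cA,\kappa}(z,y)=\#\big\{(a,c)\in\cA^2:\ \lfloor(a-c)/\kappa\rfloor=z,\ \ \mu_a-\mu_c=y\big\}.
\end{equation}
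We claim that
\begin{equation}
\sum_{z,y}r_{\cA,\kappa}(z,y)^2\lesssim B_M\,\kappa^{1/2}\,|\cA|^2 .
\label{energy}
\end{equation}
The proof uses the Szemer\'edi--Trotter theorem in the following form \cite{Szekely,PS}. Given $m$ points and $n$ simple curves in the plane, with any two curves meeting at most once, the number of incidences between them is $O\big((mn)^{2/3}+m+n\big)$. The theorem applies to distinct translates of the graph of a strictly convex function $\psi$ on $\mathbb R$, because $\psi(x+h)-\psi(x)$ is strictly monotone for $h\ne0$. In step 1, we adapt it to the sequence $\mu_n$, which need not be convex. In step 2, we bound the number of large values of $r_{\cA,\kappa}$.\vspace{2mm}

\noindent{\bf Step 1.} Let $G=\{(n,\mu_n):n\in J_M\}$. Choose an integer $B\asymp B_M$ so large that
\[
\lambda_{n+B}-2\lambda_n+\lambda_{n-B}\ge3
\]
whenever $n\pm B\in J_M$. The same second differences of $\mu_n$ are then positive. Hence, for each residue $i$ modulo $B$, the points of $G$ with $n\equiv i$ lie on the graph $\Gamma_i$ of a strictly convex function.

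For finite sets $P,V\subset\mathbb Z^2$, let $I(P,V)$ be the number of pairs $(p,v)\in P\times V$ with $p+v\in G$. Split $P$ and $V$ into classes $P_i$ and $V_j$ according to the first coordinate modulo $B$. If $p\in P_i$, $v\in V_j$ and $p+v\in G$, then $p$ lies on the curve $\Gamma_{i+j}-v$. We apply the incidence theorem to each pair $(i,j)$ and sum, using H\"older's inequality in the form $\sum_i|P_i|^{2/3}\le B^{1/3}|P|^{2/3}$, and likewise for $V$. The result is
\begin{equation}
I(P,V)\lesssim\big(B\,|P|\,|V|\big)^{2/3}+B|P|+B|V| .
\label{inc}
\end{equation}

\noindent{\bf Step 2.} Write $r=r_{\cA,\kappa}$, and let $R_\tau$ be the set where $r\ge\tau$. We choose
\begin{equation}
\begin{aligned}
P&=\{(m,y)\in\mathbb Z^2:\ (\lfloor m/\kappa\rfloor,y)\in R_\tau\},\\
V&=\{(j,\mu_c):\ c\in\cA,\ j\in\mathbb Z,\ |j-c|<\kappa\},
\end{aligned}
\end{equation}
so that $|P|=\kappa|R_\tau|$ and $|V|\le2\kappa|\cA|$. Take $(m,y)\in P$ and a pair $(a,c)$ counted by $r(\lfloor m/\kappa\rfloor,y)$. Then $|a-c-m|<\kappa$, so the vector $v=(a-m,\mu_c)$ belongs to $V$, and
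\[
(m,y)+v=(a,\mu_a)\in G .
\]
For fixed $(m,y)$, different pairs $(a,c)$ give different vectors $v$. Therefore $I(P,V)\ge\tau|P|$.

If $\tau\ge CB$ with $C$ large enough, the term $B|P|$ in (\ref{inc}) can be absorbed. This gives $|P|\lesssim B^2|V|^2\tau^{-3}+B|V|\tau^{-1}$, that is,
\begin{equation}
|R_\tau|\lesssim\frac{B^2\kappa|\cA|^2}{\tau^3}+\frac{B|\cA|}{\tau}.
\end{equation}
We also have $\sum r=|\cA|^2$, and $r\le|\cA|$ because $c$ and $y$ determine $a$. Set $\tau_0=CB\kappa^{1/2}$. Summing over the values $\tau=2^j\tau_0\le|\cA|$ with $j\ge0$, we find
\begin{equation}
\sum r^2\le\tau_0|\cA|^2+\sum_\tau4\tau^2|R_\tau|
\lesssim\Big(\tau_0+\frac{B^2\kappa}{\tau_0}+B\Big)|\cA|^2 ,
\end{equation}
which is (\ref{energy}).

\subsection{Lattice points near a resonance curve}

Let $\omega$ be real, and restrict $d\in J_K$ to an interval of length $L$, where $1\le L\lesssim K$. We claim that
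\begin{equation}
\#\{(c,d):\ c\in J_N,\ |\lambda_c+\lambda_d-\omega|\le1\}\lesssim\min\big\{L,\ L^{2/3}+B_K^2\log K\big\}.
\label{jarnik}
\end{equation}
The argument is that of Jarn\'\i k \cite{Jarnik}, with an allowance for the thickness of the curve.

Since $\varphi'\ge3$, each $d$ admits at most one $c$, which proves the first bound. List the solutions as $(c_i,d_i)$ with $d_1<d_2<\cdots$. Consider the steps $q=d_{i+1}-d_i$ and $p=c_i-c_{i+1}$. They satisfy
\begin{equation}
\big|(\lambda_{d_i+q}-\lambda_{d_i})-(\lambda_{c_i}-\lambda_{c_i-p})\big|\le2 ,
\label{step}
\end{equation}
and hence $1\le p\lesssim q$. In particular, the $c_i$ decrease.

Suppose that the same step $(p,q)$ occurs at two indices $i<j$. In passing from $i$ to $j$, the second bracket in (\ref{step}) decreases by convexity, while the first increases by at least a constant times $q(d_j-d_i)B_K^{-2}$. Thus $d_j-d_i\lesssim B_K^2/q$. Since any two such values of $d$ are at least $q$ apart, the step $(p,q)$ occurs $O(1+B_K^2/q^2)$ times. The number of steps with $q\le L^{1/3}$ is therefore at most a constant times
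\begin{equation}
\sum_{q\le L^{1/3}}q\Big(1+\frac{B_K^2}{q^2}\Big)\lesssim L^{2/3}+B_K^2\log K .
\end{equation}
There are at most $L^{2/3}$ steps with $q>L^{1/3}$, and (\ref{jarnik}) follows.

\subsection{Quartets in two frequency ranges}

We now prove (\ref{count}). For a quartet counted by $Q$, the differences $a-c$ and $d-b$ are within $\kappa$ of each other, and $\mu_a-\mu_c$ and $\mu_d-\mu_b$ are within $3$ of each other. The labels $(z,y)$ of the pairs $(a,c)$ and $(d,b)$ thus differ by a bounded amount. The Cauchy--Schwarz inequality and (\ref{energy}) give
\begin{equation}
Q\lesssim\|r_{\cA,\kappa}\|_{\ell^2}\|r_{\cB,\kappa}\|_{\ell^2}\lesssim(B_NB_K)^{1/2}\kappa^{1/2}|\cA|\,|\cB| .
\end{equation}
This proves (\ref{count}) if $\alpha\ge2$, or if $\rho=N/K$ is bounded by a fixed constant.

It remains to consider $1<\alpha<2$ with $\rho$ large. A resonant quartet has $a=c$ if and only if $b=d$, and there are $|\cA||\cB|$ such quartets. For all the others, $|\lambda_d-\lambda_b|\ge3$, so that $|\lambda_a-\lambda_c|\le2|\lambda_d-\lambda_b|$. Consequently,
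\[
|a-c|\le C\rho^{1-\alpha}|d-b|\le\tfrac12|d-b|
\]
once $\rho$ is large enough. In view of $|a+b-c-d|\le\kappa$, this implies
\begin{equation}
|d-b|\le2\kappa,\qquad 1\le|a-c|\le\kappa',\qquad\kappa'=\lfloor2C\kappa\rho^{1-\alpha}\rfloor .
\label{short}
\end{equation}
We may assume $\kappa'\ge1$, since otherwise no quartets remain.

Suppose first that $3/2\le\alpha<2$. We label the pairs $(a,c)$ using $\kappa'$, and the pairs $(d,b)$ using $\kappa$. By (\ref{short}), both labels $z$ are bounded, and the labels $y$ still differ by at most $3$. The number of remaining quartets is thus at most a constant times
\begin{equation}
\|r_{\cA,\kappa'}\|_{\ell^2}\|r_{\cB,\kappa}\|_{\ell^2}
\lesssim(B_NB_K)^{1/2}(\kappa\kappa')^{1/4}|\cA|\,|\cB|
\lesssim\rho^{(3-2\alpha)/4}B_K\,\kappa^{1/2}|\cA|\,|\cB| ,
\end{equation}
and the exponent of $\rho$ is not positive.

Suppose finally that $1<\alpha<3/2$. We fix $(a,b)$ and apply (\ref{jarnik}) with $\omega=\lambda_a+\lambda_b$ and $L=4\kappa$. The number of pairs $(c,d)$ is at most a constant times
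\begin{equation}
\kappa^{2/3}+\min\{\kappa,B_K^2\log K\}\le\kappa^{2/3}+B_K(\kappa\log K)^{1/2}.
\end{equation}
Here $\kappa^{1/6}\lesssim K^{1/6}\le B_K$. Summing over $(a,b)$ completes the proof of (\ref{count}).

\section{The bilinear Strichartz estimate}

\subsection{The upper bound}

If $K<K_0$, then (\ref{bil}) follows from (\ref{sup}), so let $K\ge K_0$. We make two reductions.

First, split $J_N$ into blocks of $K$ consecutive degrees. Multiplication by $U(t)g$ changes degrees by less than $2K$. The contribution of each block is therefore orthogonal to all but a bounded number of the others, and we may assume that $f$ has degrees in one block.

Second, the components with $\|f_a\|\le K^{-2}\|f\|$ have total norm at most $K^{-3/2}\|f\|$, and the same holds for $g$. Their contribution is acceptable by (\ref{sup}). The other components of each function fall into $O(\log K)$ groups, within which the norms differ by at most a factor of two. At the cost of a factor $\log^2K$, it thus suffices to treat functions with degrees in sets $\cA\subset J_N$ and $\cB\subset J_K$ such that
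\begin{equation}
\|f\|=\|g\|=1,\qquad\|f_a\|\lesssim|\cA|^{-1/2},\qquad\|g_b\|\lesssim|\cB|^{-1/2}.
\label{flat}
\end{equation}

Fix a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$, such that $\int\chi(t)e^{-it\omega}dt=0$ for $|\omega|>1$. By (\ref{dec}), the product $U(t)f\,U(t)g$ is a sum of $O(\log K)$ functions
\begin{equation}
W^{\delta,\pm}(t)=\sum_{a\in\cA,\ b\in\cB}e^{-it(\lambda_a+\lambda_b)}F_{ab}^{\delta,\pm}.
\end{equation}
When $\int\chi(t)\|W^{\delta,\pm}(t)\|^2dt$ is expanded, only resonant quartets survive. By (\ref{rule}), they must also satisfy $|a+b-c-d|\le\kappa$ for an integer $\kappa\asymp K\delta^2$. By (\ref{dec}) and (\ref{flat}), each of them contributes $O\big(1/(\delta|\cA||\cB|)\big)$. Hence, (\ref{count}) gives
\begin{equation}
\int_0^1\|W^{\delta,\pm}(t)\|^2dt\lesssim\frac1\delta\,K^\eps B_K\,(K\delta^2)^{1/2}=K^{2s_\alpha+\eps}.
\end{equation}
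Summing over the labels proves (\ref{bil}).

With $f=g$, we obtain $\|U(t)f\|_{L^4}\lesssim N^{s_\alpha/2+\eps}\|f\|$ for $f$ with degrees in $J_N$. Interpolation with conservation of the $L^2$ norm, followed by summation over $N$, gives (\ref{lp}) for $r>(1-2/p)s_\alpha$.

\subsection{Wave packets on the equator}

To see that the exponent is optimal, we superpose the equatorial harmonics used in \cite{BGTinst}. The width of the superposition is the one responsible for the exponent $(2-\alpha)/4$ in one dimension \cite{CHKL}. Let
\[
e_n=\nu_n(x_1+ix_2)^n\in\cH_n,\qquad\|e_n\|=1,\qquad \nu_n>0.
\]
Since $\int_{S^2}(x_1^2+x_2^2)^n\asymp n^{-1/2}$, we have $\nu_n\asymp n^{1/4}$. For large dyadic $N$, put
\begin{equation}
f=\sum_{n=N}^{N+B-1}e_n,\qquad B=\lceil\eta B_N\rceil ,
\label{packet}
\end{equation}
where $0<\eta<1$ is a small constant. Then $\|f\|^2=B$.

For degrees in this range, $\int e_ae_b\bar e_c\bar e_d$ vanishes unless $a+b=c+d$, in which case it is positive and of order $N^{1/2}$. The number of quartets with $a+b=c+d$ is of order $B^3$. Each of them satisfies
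\[
|\lambda_a+\lambda_b-\lambda_c-\lambda_d|\le CN^{\alpha-2}(B-1)^2\le1
\]
if $\eta$ is small enough. (For $\alpha\ge2$, one simply has $B=1$.) Taking real parts in the expansion of the fourth power, we find
\begin{equation}
\int_{S^2}|U(t)f|^4\gtrsim B^3N^{1/2}\asymp N^{2s_\alpha}\|f\|^4,\qquad0\le t\le1 .
\label{lower}
\end{equation}
Thus $s_\alpha$ cannot be lowered in (\ref{bil}). Furthermore, $|U(t)f|\lesssim BN^{1/4}\asymp N^{s_\alpha}\|f\|$. For $2\le p\le4$, it then follows from (\ref{lower}) that
\[
\int_{S^2}|U(t)f|^p\gtrsim N^{(p-2)s_\alpha}\|f\|^p .
\]
This rules out (\ref{lp}) for $r<(1-2/p)s_\alpha$, and completes the proof of (A).

\section{Higher odd nonlinearities}

Let $f^0,\ldots,f^k$ have degrees in $J_{N_0},\ldots,J_{N_k}$, where $N_0\ge\cdots\ge N_k$. We claim that under condition (\ref{sub}) there is an exponent $0<\sigma_0<\alpha/2$ such that
\begin{equation}
\Big\|\prod_{j=0}^kU(t)f^j\Big\|_{L^2([0,1]\times S^2)}\lesssim(N_1\cdots N_k)^{\sigma_0}\prod_{j=0}^k\|f^j\| .
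\label{multi}
\end{equation}
For $k=1$, (\ref{bil}) allows any $\sigma_0>s_\alpha$, and $s_\alpha<\alpha/2$ for $\alpha>1$. For $k\ge2$, the angular decomposition is not needed. We follow the scheme of \cite{BGTmulti,Herr}, in which the spatial estimate is separated from the count of resonances.

\subsection{Reduction to a count}

If $N_1<K_0$, then (\ref{multi}) follows from (\ref{sup}). Otherwise, almost orthogonality allows us to restrict $f^0$ to a block of $N_1$ consecutive degrees, as in section 4. Let $n_0$ run over this block, and let $n_j$ run over $J_{N_j}$ for $j\ge1$. Define
\begin{equation}
\cN=\sup_{\omega\in\mathbb R}\#\{(n_0,\ldots,n_k):\ |\lambda_{n_0}+\cdots+\lambda_{n_k}-\omega|\le1\}.
\end{equation}
Insert the weight $\chi(t)$, expand the square and apply the Cauchy--Schwarz inequality. This bounds the square of the left-hand side of (\ref{multi}) by a constant times
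\begin{equation}
\cN\sum_{n_0,\ldots,n_k}\big\|f^0_{n_0}\cdots f^k_{n_k}\big\|^2
\lesssim\cN\,(N_1N_2)^{1/2}N_3\cdots N_k\prod_{j=0}^k\|f^j\|^2 .
\label{mred}
\end{equation}
Here we have used (\ref{bgt3}) for the first three factors and (\ref{sup}) for the others.

We shall bound the coefficient on the right of (\ref{mred}) by a finite sum of monomials $N_1^{p_1}\cdots N_k^{p_k}$ whose partial sums of exponents satisfy
\begin{equation}
E_m=p_1+\cdots+p_m<m\alpha,\qquad m=1,\ldots,k .
\label{partial}
\end{equation}
This is sufficient. Indeed, choose $0<\sigma_0<\alpha/2$ with $E_m\le2m\sigma_0$ for all the monomials, and put $N_{k+1}=1$. Then
\[
\prod_{j=1}^kN_j^{p_j}=\prod_{m=1}^k(N_m/N_{m+1})^{E_m}\le(N_1\cdots N_k)^{2\sigma_0}.
\]

\subsection{Bounds on the number of resonances}

If $\alpha\ge2$, we only use that $n_1,\ldots,n_k$ and $\omega$ determine $n_0$, so that $\cN\le N_1\cdots N_k$. Then $E_1=3/2$ and $E_m=2m-1$ for $m\ge2$, and (\ref{partial}) holds.

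If $k=2$ and $4/3<\alpha<2$, we fix $n_2$ and apply (\ref{jarnik}) to $(n_0,n_1)$. Since $B_{N_1}^2\le N_1^{2/3}$, this gives $\cN\lesssim N_1^{2/3+\eps}N_2$. Then $E_1=7/6+\eps$ and $E_2=8/3+\eps$, and (\ref{partial}) holds for small $\eps$.

There remains the case $k\ge3$ and $2k/(k+1)<\alpha<2$, in which $\alpha>3/2$. Let $S_j(t)=\sum_{n_j}e^{it\lambda_{n_j}}$. The Fourier transform of $(1-|t|)_+$ is nonnegative, and bounded below by a positive constant on $[-1,1]$. Therefore,
\begin{equation}
\cN\lesssim\int_{-1}^1|S_0S_1\cdots S_k|\,dt .
\label{fejer}
\end{equation}
Put $t_j=N_j^{1-\alpha}$, so that $t_1\le\cdots\le t_{k+1}=1$. Each of $S_0$ and $S_1$ has $N_1$ frequencies, with gaps $\gtrsim1/t_1$. Integrating $|S_0|^2$ and $|S_1|^2$ against $\chi(t/T)$, we obtain
\begin{equation}
\int_{-T}^T|S_0S_1|\,dt\lesssim N_1T\qquad\text{for }T\ge t_1 .
\label{mean}
\end{equation}
For the other sums, we use van der Corput's second derivative test \cite[Theorem 2.2]{GK}. It states that if $|\psi''|\asymp\zeta$ on an interval of length at most $M$, then the sum of $e^{i\psi(n)}$ over this interval is $O(M\zeta^{1/2}+\zeta^{-1/2})$. With $\zeta=|t|N_i^{\alpha-2}$, this gives
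\begin{equation}
|S_i(t)|\lesssim N_i^{\alpha/2}\qquad\text{for }t_i\le|t|\le1 .
\label{vdc}
\end{equation}
(For $N_i<K_0$, this bound is trivial.)

Divide the integral (\ref{fejer}) into the region $|t|\le t_2$, labelled by $j=2$, and the regions $t_{j-1}<|t|\le t_j$ with $3\le j\le k+1$. In region $j$, use (\ref{vdc}) for $2\le i<j$, the bound $|S_i|\le N_i$ for $i\ge j$, and (\ref{mean}) with $T=t_j$. The contribution of this region is at most a constant times
\begin{equation}
N_1\prod_{i=2}^kN_i^{h_i},\qquad
h_i=\begin{cases}\alpha/2,&i<j,\\ 2-\alpha,&i=j,\\ 1,&i>j.\end{cases}
\end{equation}
After substitution in (\ref{mred}), we have $E_1=3/2<\alpha$, and $E_m=m+h_2+\cdots+h_m$ for $m\ge2$. If $2\le m<j$, then $E_m=m+(m-1)\alpha/2$. If $m\ge j$, then $E_m\le2m-\alpha$. Each of these two expressions is smaller than $m\alpha$ exactly when $\alpha>2m/(m+1)$, which follows from (\ref{sub}). This proves (\ref{partial}), and hence (\ref{multi}).

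\section{The Cauchy problem}

\subsection{Local solutions}

We show that (\ref{multi}) implies local well-posedness in $H^s$ for every $s>\sigma_0$. The argument is Bourgain's method, in the form given for surfaces in \cite[section 2]{BGTbil}. Define
\begin{equation}
\|u\|_{X^{s,\beta}}=\|U(-t)u(t)\|_{H^\beta(\mathbb R;H^s(S^2))},
\end{equation}
and let $X_T^{s,\beta}$ be the space of restrictions to $[-T,T]$. For $\beta>1/2$, it embeds in $C([-T,T];H^s)$.

Let $u_0,\ldots,u_k$ be functions of $(t,x)$ with degrees in $J_{N_0},\ldots,J_{N_k}$. We no longer order the frequencies, since (\ref{multi}) only becomes weaker when $N_0$ is not the largest. Fourier inversion in time represents $u_j$ as $\int e^{it\tau}U(t)f^j_\tau\,d\tau$, with $\int\|f^j_\tau\|\,d\tau\lesssim\|u_j\|_{X^{0,\beta_1}}$ for any $\beta_1>1/2$. Applying (\ref{multi}) under the integrals, and using a partition of unity into unit time intervals, we get
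\begin{equation}
\|u_0\cdots u_k\|_{L^2(\mathbb R\times S^2)}\lesssim(N_1\cdots N_k)^{\sigma_0}\prod_j\|u_j\|_{X^{0,\beta_1}} .
\label{tr1}
\end{equation}
On the other hand, $X^{0,\beta_0}$ embeds in $L^{2k+2}_tL^2_x$ for $\beta_0=k/(2k+2)<1/2$. H\"older's inequality and (\ref{sup}) thus give
\begin{equation}
\|u_0\cdots u_k\|_{L^2(\mathbb R\times S^2)}\lesssim N_1\cdots N_k\prod_j\|u_j\|_{X^{0,\beta_0}} .
\label{tr2}
\end{equation}
Fix $\sigma>\sigma_0$. We apply multilinear complex interpolation, giving (\ref{tr2}) a small positive weight, and then choosing $\beta_1$ close to $1/2$. This produces $\sigma_1\in(\sigma_0,\sigma)$ and $\beta'\in(0,1/2)$ such that
\begin{equation}
\|u_0\cdots u_k\|_{L^2(\mathbb R\times S^2)}\lesssim(N_1\cdots N_k)^{\sigma_1}\prod_j\|u_j\|_{X^{0,\beta'}} .
\label{tr3}
\end{equation}
The left-hand side is unchanged if some of the factors are conjugated.

It follows that, for $s\ge\sigma$ and functions with unrestricted degrees,
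\begin{equation}
\|u_1\bar u_2u_3\cdots\bar u_{2k}u_{2k+1}\|_{X^{s,-\beta'}}\lesssim\sum_{j=1}^{2k+1}\|u_j\|_{X^{s,\beta'}}\prod_{i\ne j}\|u_i\|_{X^{\sigma,\beta'}} .
\label{tame}
\end{equation}
To see this, pair the product with $v\in X^{-s,\beta'}$ and decompose all the functions dyadically. Let $M$ be the frequency of $v$, and let $N_j$ be the largest of the other frequencies. The integral vanishes unless $M\lesssim N_j$. Divide the $2k+2$ factors into two groups of $k+1$, one containing $v$ and the other containing $u_j$, and apply (\ref{tr3}) to each group. In terms of the norms in (\ref{tame}) and the norm of $v$, the resulting coefficient is
\[
(M/N_j)^s\prod_{i\ne j}N_i^{\sigma_1-\sigma}.
\]
The sums over $N_i$ with $i\ne j$ are geometric, and the sum over $M\lesssim N_j$ is bounded by Schur's test. This proves (\ref{tame}).

Choose $1/2<\beta<1-\beta'$. For $T\le1$, one has the standard linear estimates \cite{Ginibre}
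\begin{equation}
\|U(t)f\|_{X_T^{s,\beta}}\lesssim\|f\|_{H^s},\qquad
\Big\|\int_0^tU(t-t')F(t')\,dt'\Big\|_{X_T^{s,\beta}}\lesssim T^{1-\beta-\beta'}\|F\|_{X_T^{s,-\beta'}} .
\end{equation}
After conjugation by $U(t)$, these are statements about functions of time, and do not depend on $A$. By (\ref{tame}), the map
\begin{equation}
u\longmapsto U(t)f\mp i\int_0^tU(t-t')\,|u|^{2k}u(t')\,dt'
\label{duhamel}
\end{equation}
is then a contraction on a ball of $X_T^{s,\beta}$, with $T$ depending only on $\|f\|_{H^s}$. For small data, one can take $T=1$. The same estimates, applied on short subintervals, give uniqueness in $X_T^{s,\beta}$. Since (\ref{duhamel}) is a polynomial map, the fixed point is Lipschitz and real-analytic in $f$. For $k=1$, where $\sigma_0$ may be arbitrarily close to $s_\alpha$, this proves the positive part of (B).

The right-hand side of (\ref{tame}) is linear in the norms of order $s$. Hence, the iterates of (\ref{duhamel}) remain bounded in $X_T^{s,\beta}$ for a time $T$ that depends only on $s$ and $\|f\|_{H^\sigma}$. An $H^s$ solution can therefore be continued for as long as its $H^\sigma$ norm is bounded.

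\subsection{Global solutions}

Assume (\ref{sub}), and take the defocusing sign. By section 5, we may choose $\sigma=\alpha/2$. For solutions of sufficiently high regularity, differentiation in time shows that
\begin{equation}
\|u\|^2\qquad\text{and}\qquad\langle Au,u\rangle+\frac1{k+1}\int_{S^2}|u|^{2k+2}
\end{equation}
are conserved. Both functionals are continuous on $H^{\alpha/2}$, which embeds in $L^{2k+2}$ by (\ref{sub}). Smooth approximations of $H^{\alpha/2}$ data give regular solutions on a common time interval, and these converge in $H^{\alpha/2}$. The conservation laws thus hold for all the solutions constructed above with $s\ge\alpha/2$. Since $\lambda_n\asymp n^\alpha$ for large $n$, they bound the $H^{\alpha/2}$ norm uniformly in time. The continuation criterion now proves (C).

\subsection{Failure of smooth dependence below the threshold}

Let $k=1$ and $0<t\le1$. For smooth $f$ and small real $\eta$, the solution with data $\eta f$ exists up to time $t$, and has the expansion
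\begin{equation}
u(t)=\eta\,U(t)f\mp i\eta^3D(f)+O(\eta^5),\qquad
D(f)=\int_0^tU(t-t')\big(|U(t')f|^2U(t')f\big)\,dt' .
\end{equation}
If the solution map had a $C^3$ extension near the origin of $H^s$, its third derivative would give $\|D(f)\|_{H^s}\lesssim\|f\|_{H^s}^3$. For the packet (\ref{packet}), we would then have, by (\ref{lower}),
\begin{equation}
tN^{2s_\alpha}\|f\|^4\lesssim\int_0^t\!\!\int_{S^2}|U(t')f|^4
=\langle D(f),U(t)f\rangle\lesssim\|f\|_{H^s}^3\|f\|_{H^{-s}}\asymp N^{2s}\|f\|^4 .
\end{equation}
Letting $N\to\infty$ forces $s\ge s_\alpha$. This completes the proof of (B).

\section{Outlook}

We have found that the threshold for solving the cubic equation on $S^2$ by iteration depends on the dispersion law only through its convexity. In particular, the exponent $1/4$ of \cite{BGTbil} can be reached without the divisor bound. For $1<\alpha<2$, the threshold is the sum of this exponent, which reflects concentration near a great circle, and the one-dimensional exponent $(2-\alpha)/4$, which reflects concentration along that circle.

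Our bounds lose logarithms, so they leave open the case $s=s_\alpha$. Below the threshold, we have excluded smooth dependence on the data, but not weaker forms of well-posedness. The energy-critical equations, with $\alpha=2k/(k+1)$, are also not covered. Nor is the optimal form of (\ref{lp}) for $p>4$, where concentration at a point competes with concentration on a geodesic.

Rotational symmetry was used mainly to obtain the decomposition (\ref{dec}) and the selection rule (\ref{rule}), while section 3 involves only the sequence $\lambda_n$. It seems plausible that microlocal decompositions such as those of \cite{HS} can replace section 2 on Zoll surfaces, at least for $\alpha\le2$, where the spectrum of $(-\Delta)^{\alpha/2}$ still lies in clusters of bounded width.

\end{document}
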